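\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Gf}{\mathrm{GSp}_4}
\newcommand{\Frob}{\mathrm{Frob}}
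\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\otau}{\overline{\tau}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Irreducibility at every prime]{Irreducibility at every prime of the Galois representations attached to low weight Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider cuspidal automorphic representations of $\Gf(\A_\Q)$ of general type that lie, at infinity, in the discrete series or in any non-degenerate limit of discrete series, holomorphic or not. We prove that the associated $\ell$-adic Galois representations are irreducible for every prime $\ell$, including the primes dividing the level. Outside the cases of automorphic inductions and symmetric cube lifts, we deduce an adelic open image theorem from which no prime is omitted.
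\end{abstract}

\maketitle

\section{Introduction}

The Galois representations attached to a cusp form on $\GL_n$ are expected to be irreducible at every prime, and their images should be constrained only by the visible symmetries of the form. For Siegel modular forms of genus $2$ and low weight, the class that should contain the forms attached to abelian surfaces, Weiss \cite{Wei} proved irreducibility at a set of primes of density $1$, and recorded the conjecture that it holds at all primes.

In this paper we prove that conjecture. We also remove the assumption of holomorphy, so that the second family of non-degenerate limits of discrete series, which is left open in \cite[\S2.3]{Wei}, is covered too. A cuspidal automorphic representation of $\Gf$ is of \emph{general type} if its transfer to $\GL_4$ is cuspidal.

\begin{theorem}\label{main}
Let $\pi$ be a cuspidal automorphic representation of $\Gf(\A_\Q)$ of general type, with $\pi_\infty$ a discrete series or a non-degenerate limit of discrete series. For a prime $\lambda\mid\ell$ of its coefficient field $E$, write
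\[\rho_\lambda\colon G_\Q\to\Gf(\overline E_\lambda)\]
for its Galois representation. Then:
\begin{enumerate}
\item $\rho_\lambda$ is irreducible for every $\lambda$.
\item If $\pi_\ell$ is unramified, then $\rho_\lambda|_{\Q_\ell}$ is crystalline, and the characteristic polynomial of the crystalline Frobenius is the Hecke polynomial of $\pi$ at $\ell$.
\end{enumerate}
\end{theorem}

Part (i) is our main result. It imposes no condition on $\ell$, on $\pi_\ell$ or on $\rho_\lambda|_{\Q_\ell}$. The hypothesis of general type is necessary, since CAP and endoscopic forms have reducible Galois representations. Part (ii) is the input needed to study the semisimplified reductions $\orho_\lambda$.

\begin{theorem}\label{residual}
Let $\pi$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $\orho_\lambda$ is absolutely irreducible for all but finitely many $\lambda$.
\item Suppose that the transfer of $\pi$ is not an automorphic induction or a twist of a symmetric cube. Then $\rho_\lambda$ has Zariski dense image in $\Gf$ for every $\lambda$, and the image of $\orho_\lambda$ contains a conjugate of $\Sp_4(\F_\ell)$ for all but finitely many $\lambda$.
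\end{enumerate}
\end{theorem}

Let $r_\lambda$ be the composite of $\rho_\lambda$ with $\Gf\to\PGSp_4\cong\SO_5$, and put $b_p=\Tr r_\lambda(\Frob_p)\in E$. The fields $\Q(b_p:p>N)$ are all equal for large $N$; call this field $E_0$.

\begin{theorem}\label{adelic}
Let $\pi$ be as in Theorem \ref{residual}\textup{(ii)}. For each prime $\fl$ of $E_0$, the $r_\lambda$ with $\lambda\mid\fl$ descend to a representation $r_\fl\colon G_\Q\to\SO(W_\fl)$, where $W_\fl$ is a five-dimensional quadratic space over $E_{0,\fl}$. The image of $\prod_\fl r_\fl$ contains a product $\prod_\fl\Omega_\fl$, in which every $\Omega_\fl$ is open in $\SO(W_\fl)$. For all but finitely many $\fl$, the space $W_\fl$ is split and $\Omega_\fl=\Sp_4(\OO_{E_{0,\fl}})/\{\pm1\}$.
\end{theorem}

For cohomological $\pi$, Ramakrishnan \cite{Ram} deduced irreducibility from modularity theorems for $\GL_2$, and the residual images were studied by Dieulefait \cite{Die}, Dieulefait--Zenteno \cite{DZ} and Weiss. See \cite{Sha} for recent work on $\GL_4$ in regular weight. For holomorphic limits of discrete series, \cite[Thm.\ 1.1]{Wei} gives irreducibility when $\ell\ge5$ and $\rho_\lambda$ is de Rham, and verifies the latter condition for a set of $\ell$ of density $1$. The residual results of \cite{Wei} and the adelic open image theorem of Kumar--Kumari--Weiss \cite{KKW} carry the corresponding restriction. The criteria of Jorza \cite{Jor} and Boxer--Pilloni \cite{BP} for $\rho_\lambda$ to be de Rham require $\pi_\ell$ to be a principal series with distinct parameters. They do not apply, for instance, when $\pi$ has paramodular level $\ell$.

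Our proofs use higher Coleman theory \cite{BP}, and Arthur's classification for $\Gf$ over totally real fields \cite{Art,GT}, whose last outstanding inputs are supplied by the preprints \cite{AGIKMS,HD}. For $\lambda\mid3$ and $\lambda\mid2$, and only there, we use the cases of the Fontaine--Mazur conjecture proved in the preprints \cite{Zha} and \cite{OAI} respectively. We do not prove that $\rho_\lambda$ is de Rham when $\pi_\ell$ is ramified, and we do not treat base fields other than $\Q$ (see Remark \ref{totreal}).

\subsection{Methods}

As in \cite{Wei}, the Jacquet--Shalika bounds force a reducible $\rho_\lambda$ to be a sum of two-dimensional representations. Our first observation is that a contradiction follows as soon as \emph{one} suitable summand is modular. So we need only show that one summand is de Rham.

The second observation is that a two-dimensional representation of $G_{\Q_\ell}$ with Hodge--Tate weights $a<b$ is de Rham once it acquires, over \emph{some} finite extension, a single crystalline period of slope less than $b$. Since the extension is arbitrary, we can make a solvable base change after which $\pi_\ell$ has finite slope. We place the refinement of smallest slope in an $\ell$-adic family, and obtain the period by specialisation. Interpolation of periods, and its use to detect de Rham representations of dimension two, go back to Kisin \cite{Kis}; we use the form given in \cite{KPX}. Base change to reach finite slope is used in the same way by Chenevier--Harris \cite{CH}.

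For Theorem \ref{main}(ii), we note that a repeated Satake parameter produces a Jordan block of the $U_\ell$ operator, and that the size of this block bounds the number of periods from below. This is a finite slope form of the doubling argument of Wiese \cite{Wie} and Calegari--Geraghty \cite{CG}.

\subsection{The structure of this paper}

Section \ref{sec:aut} contains the automorphic preliminaries. In Section \ref{sec:gal} we construct the family and derive the basic properties of $\rho_\lambda$. Section \ref{sec:dec} restricts the decomposition of $\rho_\lambda$, and Section \ref{sec:per} produces the periods. Theorem \ref{main} is proved in Section \ref{sec:proof}, and Theorems \ref{residual} and \ref{adelic} in Section \ref{sec:image}.

Frobenius elements are geometric, and the cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. The \emph{weights} of an $\ell$-adic representation are its Hodge--Tate--Sen weights. Given $\lambda$, we fix an isomorphism $\overline E_\lambda\cong\C$ over $E$, and $L$ denotes a sufficiently large finite extension of $E_\lambda$. All $L$-functions are partial.

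\section{Automorphic representations of $\Gf(\A_\Q)$}\label{sec:aut}

From now on, $\pi$ is as in Theorem \ref{main}, $\Pi$ is its transfer to $\GL_4$, and $S$ is its set of ramified primes. After a twist, its central character $\chi$ has finite order.

\subsection{Archimedean $L$-parameters}

Let $\phi_n$ be the induction to $W_\R$ of the character $(z/\overline z)^{n/2}$ of $\C^\times$. The parameter of $\pi_\infty$ is $\phi_{m_1+m_2}\oplus\phi_{m_1-m_2}$ for integers $m_1\ge m_2\ge0$ with $m_1>0$. There are three cases.
\begin{itemize}
\item If $m_1>m_2>0$, then $\pi_\infty$ is a discrete series, and we call $\pi$ \emph{cohomological}.
\item If $m_2=0$, the packet contains the holomorphic limit of discrete series of weight $(m_1+1,2)$.
\item If $m_1=m_2$, then $\pi_\infty$ is a non-holomorphic limit of discrete series.
\end{itemize}
Put $w=m_1+m_2>0$ and $\mu=\chi\epsilon^{-w}$. As $\chi_\infty=\mathrm{sgn}^{w+1}$, the character $\mu$ is odd. For $p\notin S$, let $A_p$ be the multiset of Satake parameters of $\Pi_p$, and define the Hecke polynomial by
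\[Q_p(X)=\prod_{\alpha\in A_p}(X-p^{w/2}\alpha).\]
Its coefficients and the values of $\chi$ lie in a number field $E$ independent of $p$ \cite{BHR}.

\subsection{The transfer map}

We use Arthur's classification in the following form.

\begin{theorem}[\cite{GT}; see {\cite[Thm.\ 2.9.3]{BCGP}}]\label{arthur}
Let $F$ be totally real. Let $\Pi'$ be a unitary cuspidal automorphic representation of $\GL_4(\A_F)$ and $\chi'$ a Hecke character such that $L(\wedge^2\Pi'\otimes\chi'^{-1},s)$ has a pole at $s=1$. Each pair $(\Pi'_v,\chi'_v)$ determines an $L$-packet of $\Gf(F_v)$, which has a generic member. Every restricted tensor product of members of these packets is discrete automorphic, and is cuspidal if $\Pi'_\infty$ is tempered. All representations of general type arise in this way.
\end{theorem}

\begin{lemma}\label{basechange}
For each prime $\ell$, there are a totally real field $F$ and a cuspidal automorphic representation $\pi_F$ of $\Gf(\A_F)$ such that:
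\begin{enumerate}
\item $F$ has a single place $v$ above $\ell$, and is totally ramified at a prime $r\notin S\cup\{\ell\}$;
\item the local parameters of $\pi_F$ are the restrictions of those of $\pi$, and each archimedean component is $\pi_\infty$;
\item $\pi_{F,v}$ is the generic constituent of an unramified principal series.
\end{enumerate}
If $\ell\notin S$, we may take $F=\Q$ and $\pi_F=\pi$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $K/\Q_\ell$ whose inertia group is killed by the parameter of $\pi_\ell$. It is a tower of cyclic extensions of prime degree. Choose $r\notin S\cup\{\ell\}$ with $r\equiv1\pmod{[K:\Q_\ell]}$. By the Grunwald--Wang theorem, the tower is the completion of a tower of totally real cyclic extensions of the same degrees, each ramified above $r$. Let $F$ be its top.

At each step, the base change of $\Pi$ is unramified above $r$, so it is not fixed by the character of the next extension. It therefore stays cuspidal \cite[Ch.\ 3, Thm.\ 4.2]{AC}. The pole in Theorem \ref{arthur} also persists, because the new $L$-function is the product of the old one with finitely many of its twists, none of which vanishes at $s=1$ \cite{Kim,JS}. Apply Theorem \ref{arthur}, choosing $\pi_\infty$ at the infinite places and the generic member at $v$. A generic representation whose parameter is trivial on inertia is a constituent of an unramified principal series \cite{GTa}, \cite[Table A.7]{RS}.
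\end{proof}

We write $K=F_v$, with uniformiser $\varpi$, residue field of order $q=\ell^f$, and norm $\Nm$ to $\Q_\ell$. The \emph{slope} of $\alpha\in\overline E_\lambda^\times$ is $v_\ell(\alpha)/f$, so that $q$ has slope $1$.

\subsection{Refinements}

Let $T$ be the diagonal torus of $\Gf$. The normalised Jacquet module $J(\pi_{F,v})$ for the Borel subgroup is a module over $\C[T(K)/T(\OO_K)]=\C[\widehat T]$. Let $x_1,\dots,x_4$ be the diagonal entries on $\widehat T\subset\Gf(\C)$, and put $u_i=q^{w/2}x_i$. We order them so that $u_1$ is a multiple of the usual Siegel $U$ operator. Thus $u_{i+1}=qu_i$ on the Steinberg representation.

A \emph{refinement} of $\pi_{F,v}$ is a system of eigenvalues $(\alpha_1,\dots,\alpha_4)$ of the $u_i$ on $J(\pi_{F,v})$. It is an ordering of the Frobenius eigenvalues of the parameter, scaled by $q^{w/2}$. The product $\alpha_1\alpha_4=\alpha_2\alpha_3$ has slope $w$.

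\begin{lemma}\label{refinement}
\begin{enumerate}
\item There is a refinement in which $\alpha_1$ has the smallest of the four slopes.
\item If $\ell\notin S$, the minimal polynomial of $u_1$ on $J(\pi_\ell)$ is $Q_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The representation $\pi_{F,v}$ has one of the types I, IIa, IIIa, IVa, Va, VIa. In each case, the eigenvalues of $u_1$ are the scaled Frobenius eigenvalues on the kernel of the monodromy operator $N$ \cite[Tables A.3, A.7]{RS}. Since $N$ divides eigenvalues by $q$, it kills any eigenvector of smallest slope.

(ii) Being generic and unramified, $\pi_\ell$ is an irreducible principal series. Identify $J(\pi_\ell)$ with its eight-dimensional space of Iwahori invariants. By Bernstein's presentation of the Iwahori--Hecke algebra, the spherical vector $e$ generates this space over $\C[\widehat T]$, and the Weyl invariants act by scalars. Now $Q_\ell(u_1)=0$ on this space, and $u_2$ satisfies a monic quadratic over $\C[u_1]$. Hence the eight vectors $u_1^iu_2^je$, with $0\le i\le3$ and $0\le j\le1$, span. They are therefore independent, and no non-zero cubic in $u_1$ kills $e$.
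\end{proof}

\section{Galois representations associated to Siegel modular forms}\label{sec:gal}

\subsection{The case of cohomological weight}

The following theorem is the work of many authors. See \cite[Thm.\ 3.5]{Mok} and \cite[\S2.7]{BCGP}.

\begin{theorem}\label{cohom}
Let $F$ be totally real, and let $\pi'$ be a cuspidal automorphic representation of $\Gf(\A_F)$ with central character $\chi'$ of finite order. Suppose that its archimedean components are discrete series with parameters $(m_{1,\sigma},m_{2,\sigma})$, where $m_{1,\sigma}+m_{2,\sigma}\equiv w\pmod2$. There is a semisimple representation $\rho_{\pi'}\colon G_F\to\Gf(\overline E_\lambda)$ with similitude $\chi'\epsilon^{-w}$ such that:
\begin{enumerate}
\item away from $\ell$, it agrees up to semisimplification with the local parameters of $\pi'$ twisted by $|\cdot|^{-w/2}$, and it is unramified wherever $\pi'$ is;
\item it is de Rham, with $\sigma$-weights $(w\pm m_{1,\sigma}\pm m_{2,\sigma})/2$;
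\item if $v\mid\ell$ and $\pi'_v$ is unramified, it is crystalline at $v$, and the eigenvalues of $\varphi^f$ are the Satake parameters multiplied by $q^{w/2}$.
\end{enumerate}
\end{theorem}

\subsection{The case of non-cohomological weight}

For every $\lambda$, there is a continuous semisimple representation $\rho_\lambda\colon G_\Q\to\GL_4(\overline E_\lambda)$, unramified at each $p\notin S\cup\{\ell\}$, for which $\Frob_p$ has characteristic polynomial $Q_p$. See \cite{Tay} for $m_2=0$, and \cite{PS,GK} and \cite[\S6]{BP} in general. We need the following further properties.

\begin{theorem}\label{noncohom}
\begin{enumerate}
\item $\rho_\lambda$ is symplectic with similitude $\mu$.
\item Its weights are $\{0,m_2,m_1,w\}$.
\item For $\ell\notin S$, its conductor away from $\ell$ is bounded independently of $\lambda$.
\end{enumerate}
\end{theorem}

For $m_1\ne m_2$, this is in \cite[\S3]{Wei}. We deduce all cases from the next proposition, which is also the source of our periods. Its proof is the argument of Boxer--Pilloni that interior classes deform \cite[Thm.\ 1.4.3]{BP}, arranged so as to remember the module structure. Put
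\[(c_1,c_2,c_3,c_4)=(-3,-1,1,3).\]

\begin{proposition}\label{family}
Let $F$ and $\pi_F$ be as in Lemma \ref{basechange}. Fix a refinement $(\alpha_i)$, and a neat tame level at which $\pi_F$ has fixed vectors. There exist
\begin{itemize}
\item a closed disc $\Max\Lambda$ about $0$ in the affine line over $L$,
\item a finite free $\Lambda$-module $M$, with commuting actions of the unramified Hecke operators away from $\ell$ and of invertible operators $U_1,\dots,U_4$,
\item for each $\sigma\colon K\to L$, an ordering $(h_{i,\sigma})_i$ of $\{0,m_2,m_1,w\}$,
\end{itemize}
such that the fibres $M_n$ of $M$ have the following properties.
\begin{enumerate}
\item The Hecke eigenvalues of $\pi_F$, together with $U_i=\alpha_i$, occur in $M_0$. If $F=\Q$, then all of $J(\pi_{F,v})$ is a subquotient of $M_0$, where $U_i$ acts as $u_i$ and the other operators act through $\pi_F$.
\item Let $n$ be a sufficiently large integer in the disc, divisible by $2(\ell-1)$. Then $M_n\otimes\overline L$ is a sum of eigenlines. Each belongs to a representation $\pi'$ as in Theorem \ref{cohom}, of the given tame level and unramified at $v$. The $\sigma$-weights of $\rho_{\pi'}$ are $h_{i,\sigma}+c_in$, and the eigenvalues of $\varphi^f$ are the values of $\Nm(\varpi)^{c_in}U_i$ on the line.
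\end{enumerate}
\end{proposition}

\begin{proof}
We work on the Shimura variety of $\mathrm{Res}_{F/\Q}\Gf$. This group is quasi-split at $\ell$, so \cite{BP} applies however ramified $K$ is. At $\ell$ we take the level of \cite[\S1.1]{BP}. At this level, the finite slope part of the invariants of an admissible representation is the unramified part of its Jacquet module.

All cohomology groups below are finite slope parts. Each has a cuspidal variant, and a bar denotes the image of the cuspidal variant in the group itself. By \cite{Har}, a twist of $\pi_F$ by a power of the norm contributes to the coherent cohomology $\overline H{}^j(\kappa)$, for some degree $j$ and weight $\kappa$.

Let $\varrho$ be half the sum of the positive roots. To each Kostant representative $\xi$, of length $l(\xi)$, Boxer and Pilloni attach overconvergent cohomology groups $H^*_\xi(\kappa)$, and locally analytic groups $H^*_{\xi,\an}(\nu)$ for $\ell$-adic weights $\nu$. We use the following results \cite[\S\S1.2--1.4, \S\S5--6]{BP}.
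\begin{itemize}
\item[(a)] There is a spectral sequence $\bigoplus_{l(\xi)=a}H_\xi^{a+b}(\kappa)\Rightarrow H^{a+b}(\kappa)$, compatible with its cuspidal variant.
\item[(b)] $H^*_\xi$ and $H^*_{\xi,\an}$ vanish below degree $l(\xi)$. Their cuspidal variants vanish above degree $l(\xi)$.
\item[(c)] The pair $(\kappa,\xi)$ determines an algebraic weight $\nu$, with $-(\nu+\varrho)$ Weyl conjugate to $\kappa+\varrho$. There is a map $H^*_\xi(\kappa)\to H^*_{\xi,\an}(\nu)$, and likewise for the cuspidal variants. It is Hecke equivariant once the operator attached to $g\in T(K)$ is multiplied by $\nu(g)$. It is the edge map of a BGG spectral sequence whose terms are groups $H^*_{\xi,\an}$, so by (b) the non-cuspidal map is injective in degree $l(\xi)$.
\item[(d)] Fix a slope bound $h$. Locally on weight space, $H^*_{\xi,\an}(\nu)^{\le h}$ and its cuspidal variant are computed by perfect complexes, compatibly with specialisation of $\nu$.
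\item[(e)] If $\nu$ is dominant and far enough from the walls in terms of $h$, then the groups in (d) are the slope $\le h$ parts of the corresponding classical groups.
\end{itemize}

By (b), in the filtrations given by (a), the cuspidal variant of $H^j(\kappa)$ equals its $\mathrm{Fil}^j$, while $\mathrm{Fil}^{j+1}H^j(\kappa)=0$. Hence $\overline H{}^j(\kappa)$ is a subquotient of $\bigoplus_{l(\xi)=j}\overline H{}^j_\xi(\kappa)$. Choose a summand in which our eigenvalues occur. When $F=\Q$ there is only one summand, and it has all of $J(\pi_{F,v})$ as a subquotient. By (c), the summand embeds in $\overline H{}^j_{\xi,\an}(\nu)$.

Take $h$ large. Restrict the complexes of (d) to the weights $\nu+2n\varrho$, for $n$ in a small disc $\Max\Lambda$, and call them $C_{\mathrm{cusp}}\to C$. The ring $\Lambda$ is a principal ideal domain. By (b), $H^j(C_{\mathrm{cusp}})$ commutes with specialisation, and $H^j(C)$ is free, with fibres that inject into the cohomology of the fibres of $C$. Let $M$ be the image of $H^j(C_{\mathrm{cusp}})\to H^j(C)$. The map
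\[M_n\to\overline H{}^j_{\xi,\an}(\nu+2n\varrho)^{\le h}\]
is surjective for all $n$. It is bijective outside the finite support of the torsion of $H^j(C)/M$. The character $2\varrho$ takes the value $\Nm(\varpi)^{-c_i}$ on $x_i(\varpi)\in T(K)$. So, after scaling by constants, the action of $T(K)$ gives operators $U_i$ that interpolate $\Nm(\varpi)^{-c_in}u_i$. This proves (i).

For $n$ as in (ii), fact (e) identifies $M_n$ with part of the interior cohomology in a very regular weight. That cohomology is a sum of contributions of cuspidal representations $\pi'$ that are discrete series at infinity \cite{Har}. The weights of $\rho_{\pi'}$ are read off from $\nu+\varrho+2n\varrho$. They have the stated form because $n=0$ gives the infinitesimal character of $\pi_F$.

Finally, the eigenvalues of the invertible operators $U_i$ have bounded slope on the disc, so those of $u_i$ on $M_n$ have slope $c_in+O(1)$. For large $n$, no two of the four parameters of $\pi'_v$ have ratio $1$ or $q$. Thus $\pi'_v$ is an irreducible unramified principal series with semisimple Jacquet module, and (ii) follows from Theorem \ref{cohom}.
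\end{proof}

Let $B\subset A\subset\mathrm{End}_\Lambda(M)$ be the $\Lambda$-algebras generated, respectively, by the Hecke operators away from $\ell$, and by these together with the $U_i$. Call a point of $\Max A$ \emph{classical} if it lies over an integer $n$ as in (ii). As $A$ is finite and torsion-free over $\Lambda$, the classical points are Zariski dense. A nilpotent element of $A$ kills infinitely many $M_n$, so $A$ is reduced. After shrinking the disc, the traces of the $\rho_{\pi'}$ interpolate, as in \cite[\S6]{BP}, to a continuous pseudocharacter $G_F\to B$ \cite[Prop.\ 7.1.1]{Che}.

Take an irreducible component of $\Max A$ through the point given by (i). It has a finite cover by a smooth connected affinoid curve $Y$, over whose function field the pseudocharacter is the trace of a sum of absolutely irreducible representations. Since $\OO(Y)$ is a Dedekind domain, choosing a stable lattice in each summand gives a continuous representation $V$ of $G_F$ on a projective $\OO(Y)$-module of rank $4$. All but finitely many of its fibres are semisimple. Thus $V_y\cong\rho_{\pi'}$ at almost all classical points $y$, and there is a point $y_0$ over $n=0$ with
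\begin{equation}\label{special}
V_{y_0}^{\mathrm{ss}}\cong\rho_\lambda|_F,\qquad U_i(y_0)=\alpha_i.
\end{equation}
Since $F$ is totally ramified at $r$, where $\rho_\lambda\oplus\mu$ is unramified,
\begin{equation}\label{sameimage}
(\rho_\lambda\oplus\mu)(G_F)=(\rho_\lambda\oplus\mu)(G_\Q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{noncohom}]
The central characters of the $\pi'$ lie in a finite set, so they are constant on $Y$. Hence $V_y$ is symplectic with similitude $\mu|_F$ for infinitely many $y$. Formation of $\mathrm{Hom}_{G_F}(\wedge^2V,\mu)$ commutes with specialisation at almost all points, so the generic fibre of $V$ is symplectic too. The semisimplified reduction of a symplectic representation over a discrete valuation ring is symplectic \cite{Ser}. Now (i) follows from \eqref{special} and \eqref{sameimage}. Part (ii) holds because the Sen polynomial of $V$ varies analytically on $Y$.

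For (iii), take $F=\Q$, and keep the level at each $p\in S$ independent of $\lambda$. Only finitely many Bernstein components have vectors of this level. So there is an open subgroup of the inertia group at $p$, independent of $\lambda$, that acts unipotently in every $\rho_{\pi'}$. By density it acts unipotently in $\rho_\lambda$, which bounds the conductor.
\end{proof}

\section{Restrictions on the decomposition of $\rho_\lambda$}\label{sec:dec}

In this section we prove the following refinement of \cite[Thm.\ 4.1]{Wei}.

\begin{theorem}\label{decomposition}
If $\rho_\lambda$ is reducible, then it is a sum $\tau_1\oplus\tau_2$ of two-dimensional representations, with weights $\{0,w\}$ and $\{m_2,m_1\}$ respectively. No two-dimensional subrepresentation of $\rho_\lambda$ with weights $\{0,w\}$ is de Rham.
\end{theorem}

The last assertion rests on the Fontaine--Mazur conjecture for $\GL_2$. The final cases were settled by Pan \cite[Thm.\ 1.0.4]{Pan} for $\ell\ge5$, by Zhang \cite[Thm.\ 1.0.2]{Zha} for $\ell=3$, and in \cite{OAI} for $\ell=2$.

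\begin{theorem}\label{FM}
Let $\tau\colon G_\Q\to\GL_2(\overline\Q_\ell)$ be continuous, irreducible, odd and unramified almost everywhere. If $\tau|_{\Q_\ell}$ is de Rham with distinct weights, then $\tau$ arises, up to twist, from a cuspidal newform.
\end{theorem}

\subsection{Two constraints on Satake parameters}

We state the analytic input purely in terms of Satake parameters, so that it can be used again modulo $\lambda$. Part (i) is a variant of \cite[Lem.\ 4.6]{Wei}.

\begin{proposition}\label{analytic}
\begin{enumerate}
\item There is no Dirichlet character $\eta$ such that, for almost all $p$, we can write $A_p=\{\alpha,\beta,\eta(p)\alpha,\eta(p)\beta\}$ with $\eta(p)\alpha\beta=\chi(p)$.
\item Let $\sigma$ be the unitary cuspidal representation of $\GL_2(\A_\Q)$ attached to a newform of weight $w+1$, and suppose that its central character is $\chi$. Then, for infinitely many $p$, its Satake parameters do not form a submultiset of $A_p$.
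\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{Kim}, $\Xi=\wedge^2\Pi\otimes\chi^{-1}$ is an isobaric sum of unitary cuspidal representations. It is self-dual. For two such isobaric sums $\Xi_1,\Xi_2$, the order of the pole of $L(\Xi_1\times\Xi_2^\vee,s)$ at $s=1$ is the number of pairs of isomorphic constituents, and in particular is non-negative \cite{JS,Shd}.

(i) Suppose that $\eta$ exists, and put $C_p=\{1,1,\alpha/\beta,\beta/\alpha\}$. The Satake parameters of $\Xi_p$ are $C_p\cup\{\eta(p)^{\pm1}\}$. So $C_p$ is stable under complex conjugation, and for each Dirichlet character $\psi$ the Euler product
\[L(C\otimes\psi,s)=\frac{L(\Xi\otimes\psi,s)}{L(\eta\psi,s)L(\eta^{-1}\psi,s)}\]
is meromorphic. Let $o(\psi)\in\Z$ be the order of its pole at $s=1$. Complex conjugation gives $o(\eta)=o(\eta^{-1})$. Since $A_p\otimes A_p^{-1}=C_p\otimes\{1,1,\eta(p)^{\pm1}\}$, the pole of $L(\Pi\times\Pi^\vee,s)$ has order $2o(1)+2o(\eta)$. This is impossible, as the pole is simple.

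(ii) Suppose otherwise. For almost all $p$, we can write $A_p=B_p\cup B_p'$, where $B_p$ is the parameter of $\sigma_p$ and both pairs have product $\chi(p)$. Let $x$ and $y$ be the sums of the two pairs, divided by $\chi(p)^{1/2}$. The identity of characters of $\SL_2\times\SL_2$
\[(x+y)(x^3-2x)+(x+y)x+(x^2-1)=(x^2-1)^2+(2+xy)(x^2-1)\]
gives, with $\Sigma=\Sym^3\sigma\otimes\chi^{-1}$,
\[L(\Pi\times\Sigma^\vee,s)\,L(\Pi\times\sigma^\vee,s)\,L(\Ad\sigma,s)=L(\Ad\sigma\times\Ad\sigma,s)\,L(\Xi\times\Ad\sigma,s).\]
Here $\Ad\sigma$ and $\Sigma$ are isobaric sums of unitary cuspidal representations \cite{GJ,KS}. The right side has a pole at $s=1$. The second and third factors on the left do not, because $\Pi$ and $\sigma$ are cuspidal. Hence $\Pi\cong\Sigma$. But the archimedean parameter of $\Sigma$ contains $\phi_{3w}$, and that of $\Pi$ does not.
\end{proof}

\subsection{Proof of Theorem \ref{decomposition}}

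We begin as in \cite[Thm.\ 4.2]{Wei}. Let $\tau\subset\rho_\lambda$ have dimension $d\le2$, and let $h\in\Z$ be the sum of its weights. Then $\det\tau$ is $\epsilon^{-h}$ times a character of finite order. Every $\alpha\in A_p$ satisfies $p^{-1/2}<|\alpha|<p^{1/2}$ \cite[I, Cor.\ 2.5]{JS}. So $|h-dw/2|<d/2$, which forces
\begin{equation}\label{JSbound}
h=dw/2.
\end{equation}

An irreducible subrepresentation of a symplectic representation is either non-degenerate or totally isotropic, so here it cannot have dimension $3$. Suppose that $\rho_\lambda$ is reducible, and take an irreducible summand having $0$ as a weight. By \eqref{JSbound}, it is two-dimensional with weights $\{0,w\}$. This gives the decomposition.

Now let $\tau$ be any two-dimensional subrepresentation with weights $\{0,w\}$. It is irreducible by \eqref{JSbound}. If it were isotropic, we would have $\rho_\lambda\cong\tau\oplus(\tau\otimes\eta)$ with $\eta=\mu/\det\tau$ of finite order, contrary to Proposition \ref{analytic}(i). So $\tau$ is non-degenerate and $\det\tau=\mu$, which is odd. If $\tau$ were de Rham, Theorem \ref{FM} would give a newform of weight $w+1$ contradicting Proposition \ref{analytic}(ii). \qed

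\section{Crystalline periods and slopes}\label{sec:per}

Let $K=F_v$ be as in Lemma \ref{basechange}, and let $(\alpha_i)$ be any refinement.

\begin{theorem}\label{periods}
\begin{enumerate}
\item $\alpha_1$ is an eigenvalue of $\varphi^f$ on $\Dcris(\rho_\lambda|_K)$.
\item For each non-zero subrepresentation $\tau\subset\rho_\lambda$, some $\alpha_i$ is an eigenvalue of $\varphi^f$ on $\Dcris(\tau|_K)$.
\end{enumerate}
\end{theorem}

\subsection{Triangulations}

We use $(\varphi,\Gamma)$-modules over the Robba ring $\RR$ of $K$, with the conventions of \cite{KPX}. Let $\unr(\alpha)$ be the unramified character of $K^\times$ with value $\alpha$ at $\varpi$. The rank one module $\RR(\unr(\alpha)\prod_\sigma\sigma^{-h_\sigma})$ is crystalline, with weights $h_\sigma$ and Frobenius eigenvalue $\alpha$. We have $\Dcris=\Drig[1/t]^\Gamma$ \cite{Ber}. Define characters $\delta_i\colon K^\times\to A^\times$ by
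\[\delta_i(\varpi)=U_i\prod_\sigma\sigma(\varpi)^{-h_{i,\sigma}},\qquad
\delta_i(z)=\exp(-c_in\log\Nm z)\prod_\sigma\sigma(z)^{-h_{i,\sigma}}\quad(z\in\OO_K^\times),\]
where $n$ is the coordinate on the disc, which we take small enough for convergence.

\begin{lemma}\label{noncritical}
At each classical point with $n$ large, $\rho_{\pi'}|_K$ is strictly trianguline, with ordered parameters the specialisations of $\delta_1,\dots,\delta_4$.
\end{lemma}

\begin{proof}
The $i$-th Frobenius eigenvalue has slope $c_in+O(1)$. In particular, the four eigenvalues are distinct. Let $D_j\subset\Dcris(\rho_{\pi'}|_K)$ be spanned by the first $j$ eigenspaces. Sum the Hodge jumps of $D_j$ at each $\sigma$, and average over $\sigma$. By weak admissibility, the result is at most $(c_1+\dots+c_j)n+O(1)$. If, at some $\sigma$, the jumps were not the $j$ smallest weights, it would be at least $(c_1+\dots+c_j+2/[K:\Q_\ell])n+O(1)$.

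So, for large $n$, the quotient $D_i/D_{i-1}$ has $\sigma$-weight $h_{i,\sigma}+c_in$. The triangulation attached to the flag $(D_j)$ therefore has the stated parameters. It is strict because the eigenvalues are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periods}]
By \cite[Thm.\ 6.3.13]{KPX}, if a family over a reduced affinoid is strictly trianguline with parameters $\delta_i$ at a Zariski dense set of points, then every fibre is trianguline, with ordered parameters that differ from the $\delta_i$ by algebraic characters. Apply this to $V$ on $Y$. Algebraic characters become trivial on inverting $t$. So, by \eqref{special}, $\Drig(V_{y_0}|_K)[1/t]$ has an increasing filtration with graded pieces
\[\RR(\unr(\alpha_1))[1/t],\ \dots,\ \RR(\unr(\alpha_4))[1/t].\]

The first step shows that $\alpha_1$ occurs in $\Dcris(V_{y_0}|_K)$. Since $\Dcris$ is left exact, it also occurs for one of the irreducible $G_F$-constituents of $V_{y_0}$. This proves (i).

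For (ii), we may assume that $\tau$ is irreducible. By \eqref{sameimage}, so is $\tau|_F$, which is therefore a subquotient of $V_{y_0}$. The four graded pieces above are simple $(\varphi,\Gamma)$-modules over $\RR[1/t]$ \cite[Cor.\ 6.2.9]{KPX}. Hence one of them embeds in $\Drig(\tau|_K)[1/t]$.
\end{proof}

\subsection{Periods of small slope}

\begin{lemma}\label{oneperiod}
Let $\tau\colon G_{\Q_\ell}\to\GL_2(L)$ have integer weights $a\le b$. Suppose that $\varphi^f$ has an eigenvalue of slope $s$ on $\Dcris(\tau|_K)$. Then $s\ge a$. If $s<b$, then $\tau$ is de Rham.
\end{lemma}

\begin{proof}
Let $D$ be the part of $\Dcris(\tau|_K)$ of slope $s$. Its Hodge and Newton numbers satisfy $t_H(D)\le t_N(D)$. This does not require $\tau|_K$ to be crystalline: on taking the top exterior power of $D$, it reduces to $B_{\mathrm{cris}}^{\varphi=1}\cap\mathrm{Fil}^1B_{\mathrm{dR}}=0$. So some Hodge jump of $D$ is at most $s$. Every jump is $a$ or $b$, and hence $s\ge a$.

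If $s<b$, then $a<b$, and that jump is $a$. As $\DdR(\tau|_K)=K\otimes_{\Q_\ell}\DdR(\tau)$, we get $\gr^a\DdR(\tau)\ne0$. On the other hand, $(\C_\ell(b)\otimes\tau)^{G_{\Q_\ell}}\ne0$, while $H^1(G_{\Q_\ell},\C_\ell(i)\otimes\tau)=0$ for all $i>b$ by the theory of Tate and Sen. An invariant therefore lifts, step by step, to $t^bB_{\mathrm{dR}}^+\otimes\tau$. Thus $\gr^b\DdR(\tau)\ne0$, and $\dim_L\DdR(\tau)=2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
Suppose that $\rho_\lambda$ is reducible, and write $\rho_\lambda=\tau_1\oplus\tau_2$ as in Theorem \ref{decomposition}. We contradict that theorem by finding a de Rham summand with weights $\{0,w\}$. If $\pi$ is cohomological, $\tau_1$ is one, by Theorem \ref{cohom}. So assume that $m_2=0$ or $m_1=m_2$.

Choose a refinement as in Lemma \ref{refinement}(i), and let $s$ be the slope of $\alpha_1$. The four slopes have average $w/2$, so $s\le w/2<w$. By Lemma \ref{oneperiod}, it suffices to find a summand with weights $\{0,w\}$ that has a crystalline eigenvalue of slope $s$ over $K$.

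If $s=w/2$, then every $\alpha_i$ has slope $s$, and Theorem \ref{periods}(ii) applies to $\tau_1$.

If $s<w/2$, then by Theorem \ref{periods}(i) the eigenvalue $\alpha_1$ occurs for $\tau_1$ or for $\tau_2$. When $m_2=0$, both have weights $\{0,w\}$, so either will do. When $m_1=m_2$, both weights of $\tau_2$ equal $w/2$. By Lemma \ref{oneperiod}, $\alpha_1$ cannot occur for $\tau_2$, so it occurs for $\tau_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
Take $F=\Q$ and $\varpi=\ell$ in Proposition \ref{family}, and drop $\sigma$ from the notation. Let $\m\subset B$ be the maximal ideal given by $\pi$ at $n=0$. Let $P$ be the characteristic polynomial of $\varphi$ on $D=\Dcris(\rho_\lambda|_{\Q_\ell})$. We claim that
\begin{equation}\label{doubling}
P(U_1)\in\m A.
\end{equation}
Granting this, $P(u_1)$ kills $J(\pi_\ell)$, which is a subquotient of $M$ killed by $\m$. By Lemma \ref{refinement}(ii), $Q_\ell$ divides $P$. Since $\deg P\le4$, we get $P=Q_\ell$, as required.

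By part (i), $\rho_\lambda$ is irreducible. After shrinking the disc and passing to a direct factor, the pseudocharacter is therefore the trace of a representation $V_B\colon G_\Q\to\GL_4(B)$ with irreducible fibres \cite[\S1.4, Lem.\ 4.3.7]{BC}. Let $R$ be the ring of functions on a closed annulus over $L$ with coordinate $X$, and put $\mathcal B=B\widehat\otimes_LR$. We take the annulus so large that $X\mapsto U_1$ defines a map $\mathcal B\to A$. Let $\delta\colon\Q_\ell^\times\to\mathcal B^\times$ agree with $\delta_1$ on $\Z_\ell^\times$ and send $\ell$ to $\ell^{-h_1}X$. Set
\[H=H^2_{\varphi,\Gamma}\bigl(\Drig(V_B^\vee(1)\otimes_B\mathcal B)(\delta)\bigr).\]
By \cite[\S4.4]{KPX}, $H$ is a finite $\mathcal B$-module whose formation commutes with base change, and its fibre at a point $z$ is dual to $\mathrm{Hom}(\RR(\delta_z),\Drig(V_{B,z}))$. By Lemma \ref{noncritical}, this fibre is non-zero at the images of a dense set of points of $\Max A$. As $A$ is reduced, the Fitting ideal of $H$ maps to zero in $A$. Fitting ideals commute with base change, so \eqref{doubling} will follow if $P(X)$ lies in the Fitting ideal of the $R$-module $H/\m H$.

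The ring $R$ is a principal ideal domain. Let $\n$ be a maximal ideal and put $R'=R/\n^k$. Then $R'$ is isomorphic to its $L$-dual as a module. By Tate duality, $(H/\m H)\otimes_RR'$ is $L$-dual to
\[H^0_{\varphi,\Gamma}\bigl((\Drig(\rho_\lambda)\otimes_LR')(\delta^{-1})\bigr).\]
Modulo $\m$, we have $\delta(z)=\unr(X)(z)z^{-h_1}$. On inverting $t$, the last space therefore embeds in the kernel of $X-\varphi$ on $D\otimes_LR'$. This kernel has the same dimension as the cokernel, whose length is at most $\mathrm{ord}_\n P(X)$. Letting $k$ grow, we see that $H/\m H$ has length at most $\mathrm{ord}_\n P(X)$ at every $\n$. So its Fitting ideal contains $P(X)$.
\end{proof}

\begin{remark}\label{totreal}
The base field $\Q$ is essential in two places. One is Theorem \ref{FM}. The other is Lemma \ref{oneperiod}: over a larger local base field, the same proof gives the de Rham property at only one embedding.
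\end{remark}

\section{Residual irreducibility and the image of Galois}\label{sec:image}

The arguments of this section follow the pattern of \cite{Die,DZ}, \cite[\S\S5, 7]{Wei} and \cite{KKW}. We give them because those papers do not cover the case $m_1=m_2$, or all primes.

For large $\ell$, Theorem \ref{main}(ii) lets us apply Fontaine--Laffaille theory \cite{FL}. Each constituent $\otau$ of $\orho_\lambda\otimes\overline\F_\ell$ then has a multiset of weights, and these multisets partition $\{0,m_2,m_1,w\}$. If $h$ is the sum of the weights of $\otau$, then $\det\otau=\overline\psi\,\overline\epsilon^{-h}$ with $\psi$ unramified at $\ell$. By Theorem \ref{noncohom}(iii), $\psi$ lies in a fixed finite set of Dirichlet characters. We extend each $\lambda$ to $\overline\Q$, and use repeatedly that two algebraic numbers congruent modulo infinitely many $\lambda$ are equal.

\begin{proof}[Proof of Theorem \ref{residual}\textup{(i)}]
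Fix $p\notin S$. If $\otau$ has dimension $d\le2$, then $\psi(p)p^h$ is congruent to a product of $d$ roots of $Q_p$. For large $\ell$, the congruence is an equality, so \eqref{JSbound} holds for $\otau$. Also, $\orho_\lambda$ is symplectic \cite{Ser}. As in the proof of Theorem \ref{decomposition}, a reducible $\orho_\lambda$ therefore has an irreducible two-dimensional summand $\otau$ with weights $\{0,w\}$, which is either isotropic or non-degenerate.

Suppose that $\otau$ is isotropic for infinitely many $\lambda$. Then there is a single Dirichlet character $\eta$ such that $\orho_\lambda\cong\otau\oplus(\otau\otimes\overline\eta)$ and $\overline\eta\det\otau=\overline\mu$ for infinitely many $\lambda$. For each $p\notin S$, one labelling of the roots of $Q_p$ works for infinitely many of these $\lambda$. This contradicts Proposition \ref{analytic}(i).

If $\otau$ is non-degenerate, then $\det\otau=\overline\mu$ is odd. By Serre's conjecture \cite{KW}, $\otau$ comes from a newform of weight $w+1$ and bounded level. If this happens for infinitely many $\lambda$, then one newform occurs infinitely often. Its character is $\chi$, and its Hecke polynomial divides $Q_p$ for almost all $p$. This contradicts Proposition \ref{analytic}(ii).
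\end{proof}

\begin{proof}[Proof of Theorem \ref{residual}\textup{(ii)}]
Let $G\subset\Gf$ be the Zariski closure of the image of $\rho_\lambda$. It is irreducible by Theorem \ref{main}. It has no reducible subgroup of index $2$, since otherwise $\Pi$ would have a quadratic self-twist and would be an automorphic induction \cite{AC}.

We claim that $G^\circ$ is irreducible. It is not scalar, as the weights are not all equal. If it has two isotypic components, then $G$ permutes them. If it has four, the symplectic form groups them in two pairs, which $G$ permutes. If it acts by two copies of an irreducible plane $V_1$, then the space is $V_1\otimes V_2$ with $V_2$ an orthogonal plane, and $G$ permutes the two isotropic lines of $V_2$. Each case gives a reducible subgroup of index at most $2$, which proves the claim.

The derived group of $G^\circ$ is thus $\Sp_4$ or $\Sym^3\SL_2$. In the first case $G=\Gf$, because $\mu$ has infinite order. In the second, $G$ lies in the image of the faithful representation $\Sym^3\otimes\det^{-1}$ of $\GL_2$. So $\rho_\lambda\cong\Sym^3\tau\otimes\mu^{-1}$, where $\det\tau=\mu$ and $\tau$ lies in the tensor category generated by $\rho_\lambda$. The weights of $\rho_\lambda$ form a non-constant arithmetic progression, so $\pi$ is cohomological and $\tau$ is de Rham with distinct weights. By Theorem \ref{FM}, $\Pi$ is a twist of a symmetric cube, which we excluded.

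For large $\ell$, an irreducible finite subgroup of $\Gf(\overline\F_\ell)$ satisfies one of the following \cite{Mit}, \cite[\S3]{DZ}:
\begin{itemize}
\item[(a)] it has a reducible subgroup of index $2$;
\item[(b)] it lies, up to conjugacy and scalars, in $\Sym^3\GL_2$;
\item[(c)] its projective image has order dividing an absolute constant $e$;
\item[(d)] its projective image is conjugate to $\PSp_4(k)$ or $\PGSp_4(k)$, for a finite field $k$.
\end{itemize}
By Zariski density, there is a prime $p$ such that the roots $z_i$ of $Q_p$ satisfy $z_i^e\ne z_j^e$ and $z_iz_{i'}\ne z_j^2$ for all distinct $i,i',j$. These inequalities persist modulo almost all $\lambda$, which excludes (b) and (c).

In case (a), $\orho_\lambda\cong\orho_\lambda\otimes\eta$ for a quadratic character $\eta$ unramified outside $S\cup\{\ell\}$. In terms of fundamental characters, the tame inertial characters of $\orho_\lambda^\vee$ have digits in $[0,w]$. A ramified quadratic twist adds $(\ell-1)/2$ to every digit. So $\eta$ is unramified at $\ell$ if $\ell>2w+1$, and lies in a fixed finite set. For each $\eta$ in this set, there is a prime $p$ with $\eta(p)=-1$ and $\Tr\rho_\lambda(\Frob_p)\ne0$. This excludes (a) for almost all $\lambda$. We are left with (d), where the commutator subgroup of the image is conjugate to $\Sp_4(k)$.
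\end{proof}

\begin{proof}[Proof of Theorem \ref{adelic}]
The representation $r_\lambda$ is irreducible, with traces in $E_{0,\fl}$. Its image spans a central simple $E_{0,\fl}$-algebra of degree $5$ with an involution of the first kind. Such an algebra is split, which gives $r_\fl$ and $W_\fl$. Let $\Gamma$ be the image of $\prod_\fl r_\fl$, and $\Gamma_\ell$ that of $\prod_{\fl\mid\ell}r_\fl$.

\emph{Each $\Gamma_\ell$ is open.} The algebra $\mathrm{Lie}(\Gamma_\ell)\otimes\overline\Q_\ell$ lies in a product of copies of $\mathfrak{so}_5$ indexed by the embeddings $E_0\to\overline\Q_\ell$. By Zariski density, it surjects onto each factor. If it is a proper subalgebra, then by Goursat's lemma its projection to some pair of factors is the graph of an automorphism, which is necessarily inner. This graph is stable under $\Gamma_\ell$, and $\SO_5$ is adjoint, so the two representations are conjugate. The two embeddings then agree on almost all $b_p$, a contradiction.

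\emph{The group $\Gamma_\ell$ for large $\ell$.} The reduction of $r_\fl$ is absolutely irreducible. So, after scaling the form, a stable lattice is self-dual, and $\Gamma_\ell\subset\PGSp_4(\OO_{E_0}\otimes\Z_\ell)$. A fixed finite set of the $b_p$ generates the ring $\OO_{E_0}/\ell$. Hence the field $k$ in (d) is the residue field $\F_\fl$.

If the reduction of $\Gamma_\ell$ did not contain $\prod_{\fl\mid\ell}\PSp_4(\F_\fl)$, Goursat's lemma would link two factors. The reductions of the two $r_\fl$ would then be conjugate up to an isomorphism of residue fields, and the $b_p$ would lie in a proper subring of $\OO_{E_0}/\ell$. So the reduction contains this product. A closed subgroup of $\Sp_4(\OO_{E_0}\otimes\Z_\ell)$ that surjects modulo $\ell$ is the whole group \cite[Thm.\ 1.3]{Vas}. Therefore $\Gamma_\ell$ contains the topologically perfect group
\[\Omega_\ell=\prod_{\fl\mid\ell}\Sp_4(\OO_{E_{0,\fl}})/\{\pm1\},\]
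and $\Gamma_\ell/\Omega_\ell$ is abelian.

\emph{Independence.} For $\ell$ outside a finite set $S'$, no non-abelian composition factor of $\Gamma_\ell$ is a composition factor of $\Gamma_{\ell'}$ for any $\ell'\ne\ell$. View $\Gamma_\ell$ as a factor of $\prod_{\ell'}\Gamma_{\ell'}$. By Goursat's lemma, $\Gamma_\ell/(\Gamma\cap\Gamma_\ell)$ is then prosolvable, so $\Omega_\ell\subset\Gamma$. Let $\Gamma_{S'}$ be the projection of $\Gamma$ to the primes in $S'$. Taking commutators, we find that
\[\Gamma\supset\overline{[\Gamma_{S'},\Gamma_{S'}]}\times\prod_{\ell\notin S'}\Omega_\ell.\]
Each $\Gamma_\ell$ has an open pro-$\ell$ subgroup, so $\Gamma_{S'}$ is open in $\prod_{\ell\in S'}\Gamma_\ell$. Its closed commutator subgroup is open too, since the Lie algebras are perfect.
\end{proof}

\begin{thebibliography}{AGIKMS}
\small

\bibitem[AC]{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.

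\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.

\bibitem[Art]{Art} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.

\bibitem[BC]{BC} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem[BCGP]{BCGP} G. Boxer, F. Calegari, T. Gee and V. Pilloni, \emph{Abelian surfaces over totally real fields are potentially modular}, Publ. Math. IH\'ES 134 (2021).

\bibitem[Ber]{Ber} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).

\bibitem[BHR]{BHR} D. Blasius, M. Harris and D. Ramakrishnan, \emph{Coherent cohomology, limits of discrete series, and Galois conjugation}, Duke Math. J. 73 (1994).

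\bibitem[BP]{BP} G. Boxer and V. Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.

\bibitem[CG]{CG} F. Calegari and D. Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. 211 (2018).

\bibitem[CH]{CH} G. Chenevier and M. Harris, \emph{Construction of automorphic Galois representations, II}, Camb. J. Math. 1 (2013).

\bibitem[Che]{Che} G. Chenevier, \emph{Familles $p$-adiques de formes automorphes pour $\GL_n$}, J. reine angew. Math. 570 (2004).

\bibitem[Die]{Die} L. Dieulefait, \emph{On the images of the Galois representations attached to genus $2$ Siegel modular forms}, J. reine angew. Math. 553 (2002).

\bibitem[DZ]{DZ} L. Dieulefait and A. Zenteno, \emph{On the images of the Galois representations attached to generic automorphic representations of $\mathrm{GSp}(4)$}, Ann. Sc. Norm. Super. Pisa 20 (2020).

\bibitem[FL]{FL} J.-M. Fontaine and G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'ENS 15 (1982).

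\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'ENS 11 (1978).

\bibitem[GK]{GK} W. Goldring and J.-S. Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. 217 (2019).

\bibitem[GT11]{GTa} W. T. Gan and S. Takeda, \emph{The local Langlands conjecture for $\mathrm{GSp}(4)$}, Ann. of Math. 173 (2011).

\bibitem[GT19]{GT} T. Gee and O. Ta\"ibi, \emph{Arthur's multiplicity formula for $\Gf$ and restriction to $\Sp_4$}, J. \'Ec. polytech. Math. 6 (2019).

\bibitem[Har]{Har} M. Harris, \emph{Automorphic forms and the cohomology of vector bundles on Shimura varieties}, in Automorphic forms, Shimura varieties, and $L$-functions II, Academic Press, 1990.

\bibitem[HD]{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

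\bibitem[Jor]{Jor} A. Jorza, \emph{$p$-adic families and Galois representations for $\mathrm{GSp}(4)$ and $\GL(2)$}, Math. Res. Lett. 19 (2012).

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

\bibitem[Kim]{Kim} H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Kis]{Kis} M. Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).

\bibitem[KKW]{KKW} A. Kumar, M. Kumari and A. Weiss, \emph{On the Lang--Trotter conjecture for Siegel modular forms}, arXiv:2201.09278.

\bibitem[KPX]{KPX} K. Kedlaya, J. Pottharst and L. Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).

\bibitem[KS]{KS} H. Kim and F. Shahidi, \emph{Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. 155 (2002).

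\bibitem[KW]{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. 178 (2009).

\bibitem[Mit]{Mit} H. Mitchell, \emph{The subgroups of the quaternary abelian linear group}, Trans. Amer. Math. Soc. 15 (1914).

\bibitem[Mok]{Mok} C. P. Mok, \emph{Galois representations attached to automorphic forms on $\GL_2$ over CM fields}, Compos. Math. 150 (2014).

\bibitem[OAI]{OAI} OpenAI, \emph{Fontaine--Mazur modularity at the prime $2$}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Pan]{Pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).

\bibitem[PS]{PS} V. Pilloni and B. Stroh, \emph{Cohomologie coh\'erente et repr\'esentations galoisiennes}, Ann. Math. Qu\'e. 40 (2016).

\bibitem[Ram]{Ram} D. Ramakrishnan, \emph{Decomposition and parity of Galois representations attached to $\GL(4)$}, in Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013.

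\bibitem[RS]{RS} B. Roberts and R. Schmidt, \emph{Local newforms for $\mathrm{GSp}(4)$}, Lecture Notes in Math. 1918, 2007.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{On the mod $p$ reduction of orthogonal representations}, in Lie groups, geometry, and representation theory, Progr. Math. 326, 2018.

\bibitem[Sha81]{Shd} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).

\bibitem[Sha26]{Sha} A. Shavali, \emph{Irreducibility and monodromy of automorphic Galois representations of $\GL(4)$}, arXiv:2603.19768.

\bibitem[Tay]{Tay} R. Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. 63 (1991).

\bibitem[Vas]{Vas} A. Vasiu, \emph{Surjectivity criteria for $p$-adic representations, I}, Manuscripta Math. 112 (2003).

\bibitem[Wei]{Wei} A. Weiss, \emph{On the images of Galois representations attached to low weight Siegel modular forms}, J. Lond. Math. Soc. 106 (2022).

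\bibitem[Wie]{Wie} G. Wiese, \emph{On Galois representations of weight one}, Doc. Math. 19 (2014).

\bibitem[Zha]{Zha} X. Zhang, \emph{On the Fontaine--Mazur conjecture for $p=3$}, arXiv:2412.06812.

\end{thebibliography}

\end{document}
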